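\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\adj}{\operatorname{adj}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ghost}{\text{ghost}}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\gm}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\sig}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\omega}

\begin{document}

\title[Supertropical diagonalization]{Supertropical diagonalization and the rank of the eigenvector matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
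Izhakian and Rowen diagonalized a supertropical $n\times n$ matrix $A$ with $n$ distinct eigenvalues, under the hypothesis that its eigenvectors are tropically independent. We determine when this hypothesis holds, and how badly it can fail.
\begin{itemize}
\item Every choice of eigenvectors is independent iff, after a diagonal similarity, $A$ has a unique dominant minor of each order and this minor is principal.
\item The difference criterion of Niv and Rowen is necessary for this. It is sufficient for $n\le 4$ but, contrary to their theorem, not for any $n\ge 5$.
\item Any three eigenvectors with distinct eigenvalues are independent. Under the difference criterion, so are any four.
\item Both numbers are optimal in every dimension. The possible ranks of the eigenvector matrix are exactly $3,\dots,n$ (for $n\ge3$), and under the difference criterion they are exactly $4,\dots,n$ (for $n\ge 4$).
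\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

In \cite{IR1}, Izhakian and Rowen showed that every tangible root of the characteristic polynomial $f_A$ of a supertropical matrix $A$ has a tangible supertropical eigenvector. They called $A$ \textbf{separable} when $f_A$ is a product of distinct tangible linear factors. For such a matrix, let $U_A$ be a matrix whose columns are eigenvectors for the roots $\bt_1>\dots>\bt_n$; we call it an \textbf{eigenvector matrix}. Their diagonalization theorem \cite[Corollary~7.14]{IR1} says that
\begin{equation}\label{eq:diag}
U_A^\nabla A\,U_A=\diag\{\bt_1,\dots,\bt_n\}\oplus\ghost,
\end{equation}
provided that $U_A$ is nonsingular. (Here $U^\nabla$ is the adjoint of $U$ divided by its determinant.) They conjectured that this proviso is superfluous.

The conjecture was refuted by a $4\times4$ matrix in \cite[Example~5.7]{IR2}, and in \cite{IR3} the difficulty was circumvented by passing to powers of $A$. The closest earlier work is that of Niv and Rowen \cite{NR}. They proved independence for $n\le3$, for the eigenvectors obtained from the adjoint, and introduced the \textbf{difference criterion}. For a separable matrix, this says that the index sets of the principal minors attaining the coefficients of $f_A$ form a chain. Their main theorem \cite[\S3.3]{NR} asserts that the criterion implies independence. Later, Nishida, Watanabe, and Watanabe \cite{NWW} proved a weaker kind of independence for generic max-plus matrices: no basic eigenvector is a max-plus combination of the others.

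Our aim is to replace the proviso in \eqref{eq:diag} by an exact condition on $A$, and to find how much independence survives without it. Theorem~\ref{thm:main} shows that all eigenvector matrices of $A$ are nonsingular iff $A$ is diagonally similar to a matrix whose dominant minors are unique and principal. An equivalent form of the condition involves no scaling. It follows that the conjecture of \cite{IR1} holds for symmetric matrices (Corollary~\ref{cor:sym}), and that the difference criterion is \emph{necessary}. However, the criterion is \emph{not sufficient}, so the theorem of \cite{NR} needs to be corrected. Example~\ref{ex:five} is a $5\times5$ counterexample which can be checked by hand.

Next, any three eigenvectors with distinct eigenvalues are independent, for every matrix having finitely many eigenvalues (Theorem~\ref{thm:three}). For a separable matrix satisfying the difference criterion, any four are independent (Theorem~\ref{thm:four}). Nothing more is true: for every $n\ge 4$ we construct separable matrices whose $n$ eigenvectors have rank $3$, and others, satisfying the difference criterion, whose eigenvectors have rank $4$ (Theorem~\ref{thm:ranks}).

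Supertropical eigenvectors need not be unique up to a scalar. They are unique for generic matrices, and for the matrices of small rank just mentioned. When they are not unique, Theorem~\ref{thm:main} decides whether \emph{all} choices are independent, that is, whether the eigenspaces are independent in the sense of \cite{NR}. In that case we do not characterize the existence of \emph{some} independent choice, which is a different property (Example~\ref{ex:some}).

We work over the supertropical semifield $F=\Gamma\cup\Gamma^\nu\cup\{-\infty\}$, where $\Gamma\neq 0$ is a divisible ordered abelian group, such as $\mathbb R$. (Divisibility is only needed in order to scale, and can be arranged by enlarging $\Gamma$.) Fixing a positive element, we regard $\mathbb Q$ as a subgroup of $\Gamma$. We use logarithmic notation throughout. Thus $+$ is the operation of $\Gamma$, which is the multiplication of $F$. The sum $a\oplus b$ is the summand of larger value, and is the ghost of the common value in case of a tie. The elements of $\Gamma$ are \textbf{tangible}, and the others are \textbf{ghost}. In inequalities and maxima, a ghost stands for its value. Products of matrices are supertropical, and $|A|$ is the tropical determinant (the permanent). The matrix $A$ is \textbf{nonsingular} if $|A|$ is tangible. A dash in a matrix denotes $-\infty$.

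\section{Eigenvectors and matchings}

A vector is \textbf{tangible} if its entries lie in $\Gamma\cup\{-\infty\}$ and are not all $-\infty$. Tangible vectors $x^1,\dots,x^r$ are \textbf{dependent} if there are $c_t\in\Gamma\cup\{-\infty\}$, not all $-\infty$, such that for every $j$ the maximum $\max_t(c_t+x^t_j)$ is $-\infty$ or is attained at least twice. The \textbf{rank} of a matrix is the largest number of independent columns. A square matrix is nonsingular iff its columns are independent \cite[Theorem~6.5 and Corollary~6.6]{IR1}.

By an \textbf{eigenvector} of $A=(a_{i,j})\in M_n(F)$, with \textbf{eigenvalue} $\bt\in\Gamma$, we mean a tangible vector $x$ with $Ax=\bt x\oplus\ghost$. Equivalently, $(A\oplus\bt I)x$ is ghost \cite[Lemma~7.4]{IR1}. Hence the eigenvalues are the roots in $\Gamma$ of
$$f_A=|A\oplus\la I|=\bigoplus_{k=0}^n\al_k\la^{n-k},\qquad \al_0=0,$$
that is, the points where $f_A$ takes a ghost value. The matrix $A$ is separable iff all $\al_k$ are tangible and the differences $\bt_k=\al_k-\al_{k-1}$ satisfy $\bt_1>\dots>\bt_n$. These are then its eigenvalues.

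\subsection{The critical cycle}

For $\la\in\Gamma$, let $G_\la$ be the following weighted bipartite multigraph on the rows and columns of $A$. A tangible entry $a_{i,j}$ gives one edge from row $i$ to column $j$, of weight $a_{i,j}$. A ghost entry other than $-\infty$ gives two parallel edges of that weight. These are the \textbf{$A$-edges}. For each $i$ there is also a \textbf{$\la$-edge at $i$}, of weight $\la$, from row $i$ to column $i$. We write $\wt$ for weight, and call a perfect matching \textbf{dominant} if its weight is maximal.

Given a vector $x$, the \textbf{value} of an edge $e$ ending in column $j$ is $\wt(e)+x_j$. A row is \textbf{live} if it has an edge of finite value, and then its edges of maximal value are \textbf{tight}. Thus $x$ is an eigenvector for $\bt$ iff every live row of $G_\bt$ has at least two tight edges. Put
$$m_i(x)=\max_j\,(a_{i,j}+x_j).$$
Each row has just one $\la$-edge, so an eigenvector for $\bt$ satisfies
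\begin{equation}\label{eq:sub}
m_i(x)\ge\bt+x_i\qquad\text{for all } i,
\end{equation}
and when this inequality is strict, row $i$ has at least two tight $A$-edges.

The $A$-edges of a perfect matching form a multicycle (a union of disjoint cycles) in the digraph of $A$. Their number is the \textbf{size} of the matching. Suppose that $A$ is separable. Then there is a unique heaviest perfect matching $\sig_k$ of each size $k$, and it has weight $\al_k+(n-k)\la$. The vertex set $S_k$ of its multicycle is the $k$-th \textbf{index set}.

For $\bt_{k+1}<\la<\bt_k$ the only dominant matching is $\sig_k$. For $\la=\bt_k$ there are exactly two, namely $\sig_{k-1}$ and $\sig_k$. Switching along any cycle of their symmetric difference gives a dominant matching, so this symmetric difference is a single cycle $C_k$, the \textbf{critical cycle}. (It may consist of two parallel edges.) Its $\la$-edges are those at the elements of the nonempty set
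$$\Delta_k=(S_k\setminus S_{k-1})\cup(S_{k-1}\setminus S_k).$$

\begin{defn}[{\cite[Definition~3.1]{NR}}]
A separable matrix satisfies the \textbf{difference criterion} if the sets $S_k\setminus S_{k-1}$, $1\le k\le n$, are disjoint.
\end{defn}

These are $n$ nonempty subsets of an $n$-element set. So the criterion holds iff $S_1\subset S_2\subset\dots\subset S_n$, iff every $\Delta_k$ is a singleton.

Eigenvectors are constructed from the adjoint in \cite[Theorem~5.6]{IR2}, and are related to critical cycles in \cite{NWW}. We need to compare these eigenvectors with arbitrary ones. Fix $k$ and $v\in\Delta_k$, and let $g$ be the vector of values of column $v$ of $\adj(A\oplus\bt_kI)$. In other words, $g_j$ is the largest weight of a matching in $G_{\bt_k}$ which misses just row $v$ and column $j$.

\begin{lem}\label{lem:cycle}
Let $A$ be separable, and let $x$ be any eigenvector for $\bt_k$.
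\begin{enumerate}
\item The vector $x$ is finite on the columns of $C_k$. In each row of $C_k$, the tight edges are exactly the two edges of $C_k$.
\item $x_j-x_v\le g_j-g_v$ for all $j$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\sig$ be either of $\sig_{k-1},\sig_k$, and let $s_j$ be its edge at column $j$. If $x_j$ is finite, the row of $s_j$ is live. Choose a tight edge $e_j\ne s_j$ in that row, and let $p(j)$ be its column. Then $x_{p(j)}$ is finite, and
\begin{equation}\label{eq:step}
\wt(e_j)+x_{p(j)}\ge\wt(s_j)+x_j.
\end{equation}
Every orbit of $p$ ends in a cycle. Replacing $s_j$ by $e_j$ along such a cycle gives a perfect matching other than $\sig$, whose weight is at least $\wt(\sig)$ by \eqref{eq:step}. Hence the edges involved form $C_k$, and \eqref{eq:step} is an equality along it. So all edges of $C_k$ are tight. The choice of the $e_j$ was arbitrary, so the rows of $C_k$ have no other tight edges. This proves (i).

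For (ii), let $\sig$ be the one of the two matchings which contains the $\la$-edge at $v$. Then $g_v=\wt(\sig)-\bt_k$. We may assume that $x_j$ is finite. Follow $p$ from $j$ until $v$ is first reached, say $j=j_0,j_1,\dots,j_r=v$. In $\sig$, replace $s_{j_t}$ by $e_{j_t}$ for all $t<r$, and delete the $\la$-edge at $v$. The result misses just row $v$ and column $j$. By \eqref{eq:step}, its weight is at least $g_v+x_j-x_v$.
\end{proof}

\subsection{Canonical eigenvectors}

Let $K$ be the field of Hahn series in $T^{-1}$ with complex coefficients and exponents in $\Gamma$. It is algebraically closed \cite{Mac}. We write $\deg$ for the largest exponent of $T$, with $\deg0=-\infty$. A \textbf{generic lift} of $A$ is a matrix $\widetilde A=(c_{i,j}T^{a_{i,j}})$, where the $c_{i,j}\in\mathbb C$ are algebraically independent over $\mathbb Q$, and $T^{-\infty}=0$. The degree of each minor of $\widetilde A$ is the value of the corresponding tropical minor of $A$. The assertion about eigenvalues in the next lemma is a special case of results of Akian, Bapat, and Gaubert \cite{ABG}.

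\begin{lem}\label{lem:lift}
Let $A$ be separable. Then $\widetilde A$ has eigenvalues $b_1,\dots,b_n$ with $\deg b_k=\bt_k$, and $b_k$ has an eigenvector whose vector of degrees is $g$. In particular, $g$ is an eigenvector of $A$ for $\bt_k$.
\end{lem}

\begin{proof}
Let $c(\sig_k)$ be the product of the $c_{i,j}$ over the $A$-edges of $\sig_k$. The $k$-th coefficient of the characteristic polynomial of $\widetilde A$ has leading term $\pm c(\sig_k)T^{\al_k}$. By the Newton polygon, the roots have degrees $\bt_k$ and leading coefficients $\ell_k=\pm c(\sig_k)/c(\sig_{k-1})$. Exactly one of these two monomials contains a variable from row $v$. So $\ell_k$ is transcendental over $\mathbb Q(c_{i,j}:i\ne v)$.

Let $\tilde g$ be column $v$ of the classical adjoint of $b_kI-\widetilde A$. Expand $\tilde g_j$ as a signed sum of products of copies of $b_k$ and entries of $\widetilde A$ outside row $v$. Each term is determined by the entries of $\widetilde A$ which it uses. The leading coefficients of the nonzero terms are therefore distinct monomials in algebraically independent elements, and cannot cancel. Thus $\deg\tilde g_j=g_j$, and in particular $\tilde g\ne0$. Finally $(b_kI-\widetilde A)\tilde g=0$, and in a vanishing sum of nonzero terms the largest degree occurs at least twice.
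\end{proof}

By Lemma~\ref{lem:cycle}(i), all eigenvectors for $\bt_k$ agree on the columns of $C_k$, up to adding a constant. By Lemmas~\ref{lem:cycle}(ii) and~\ref{lem:lift}, $g$ is the largest eigenvector with its values on these columns. Hence it does not depend on $v$, up to a constant. We call it the \textbf{canonical eigenvector}. These are the eigenvectors used in \cite{IR2,NR}.

\subsection{Uniqueness of eigenvectors}

The \textbf{tight graph} of an eigenvector $x$ consists of the live rows, the columns where $x$ is finite, and the tight edges. We call $x$ \textbf{rigid} if this graph is connected, has as many rows as columns, and has exactly two edges in each row.

\begin{lem}\label{lem:rigid}
Let $x$ be an eigenvector of $A$ for $\bt$.
\begin{enumerate}
\item If $x$ is rigid, its tight graph has exactly two perfect matchings. If also all $x_j$ are finite, these are precisely the dominant matchings of $G_\bt$.
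\item If $A$ is separable and $x$ is rigid, then $x$ is the only eigenvector for $\bt$, up to adding a constant.
\item If $A$ is separable, and its entries other than $-\infty$ are tangible and linearly independent over $\mathbb Q$, then $x$ is rigid.
\end{enumerate}
\end{lem}

\begin{proof}
(i) View each row as an edge joining its two columns. This gives a connected multigraph with exactly one cycle. A perfect matching is an orientation of it with all in-degrees $1$, and there are two of these. Any matching between the rows and the columns of the tight graph has weight at most the sum of the row maxima minus the sum of the $x_j$. Equality holds iff all of its edges are tight. This gives the second assertion.

(ii) Let $\bt=\bt_k$. The matching $\sig_k$ joins the columns of the tight graph to live rows, and hence to all of the live rows. Since $\sig_k$ is dominant, the bound just used shows that its edges in these rows are tight for $x$.

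Let $y$ be another eigenvector, scaled to agree with $x$ on the columns of $C_k$. Take the edges $e_j$ and the map $p$ from the proof of Lemma~\ref{lem:cycle}, for $y$ and $\sig_k$. If $y_j$ is finite and $y_{p(j)}\le x_{p(j)}$, then the row of $s_j$ is live for $x$, and
$$\wt(s_j)+y_j\le\wt(e_j)+y_{p(j)}\le\wt(e_j)+x_{p(j)}\le\wt(s_j)+x_j.$$
Every orbit of $p$ reaches $C_k$, so $y\le x$ by induction. Now take the map $p$ for $x$ instead. If $y_{p(j)}=x_{p(j)}$, then in the row of $s_j$ every edge which is tight for $y$ is tight for $x$. So both $e_j$ and $s_j$ are tight for $y$, and $y_j=x_j$. By induction, $y=x$.

(iii) Let the tight graph have $r$ rows and $c$ columns. As in (ii), $r\ge c$. The alternating sum of the weights around any of its cycles is $0$. Suppose that its rational cycle space has dimension at least $2$. Then some nonzero element of this space has coefficients summing to $0$ on the $\la$-edges. By linear independence, its coefficients on the $A$-edges vanish. This is impossible, since the $\la$-edges are disjoint.

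So the cycle space has dimension at most $1$. Hence there are at most $r+c$ edges, and equality forces connectedness. There are at least $2r$ edges, so $x$ is rigid.
\end{proof}

\section{The diagonalization theorem}

A \textbf{diagonal similarity} replaces $a_{i,j}$ by $a_{i,j}-d_i+d_j$, for some $d\in\Gamma^n$. It preserves $f_A$ and the index sets, and replaces each eigenvector $x$ by $x-d$. It preserves independence, and takes canonical eigenvectors to canonical eigenvectors. We use the following standard scaling; cf.~\cite{SSB}.

\begin{lem}\label{lem:scale}
Let $e_{i,j}\in\Gamma\cup\{-\infty\}$ be given for $i\ne j$, and suppose that the sum of the $e_{i,j}$ along every cycle is negative. Then there is $d\in\Gamma^n$ with $e_{i,j}-d_i+d_j<0$ for all $i\ne j$.
\end{lem}

\begin{proof}
Choose $\eps>0$ such that all cycles remain negative for the weights $e_{i,j}+\eps$. Let $d_i$ be the largest new weight of a walk starting at $i$, allowing the empty walk. Then $d_i\ge e_{i,j}+\eps+d_j$.
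\end{proof}

For sets $I,J$ of the same size, let $\delta(I,J)$ be the value of the tropical minor of $A$ with rows $I$ and columns $J$.

\begin{defn}
The matrix $A$ is \textbf{principally dominant} if for each $k$ there is a $k$-element set $S$ such that $\delta(S,S)>\delta(I,J)$ for all other pairs $(I,J)$ of $k$-element sets. For $A$ separable and $i\ne j$, put
$$h_{i,j}=\max\big\{\delta(I,J)-\al_{|I|}\ :\ I\setminus J=\{i\},\ J\setminus I=\{j\}\big\}.$$
\end{defn}

For a principally dominant matrix, the eigenvalues coincide with the max-plus singular values of \cite{Hook}. Classically, equality of the singular values with the moduli of the eigenvalues characterizes normal matrices. So the next result may be viewed as a spectral theorem.

\begin{thm}\label{thm:main}
The following conditions are equivalent, for a separable matrix $A\in M_n(F)$.
\begin{enumerate}
\item The canonical eigenvectors of $A$ are independent.
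\item Every eigenvector matrix of $A$ is nonsingular.
\item $A$ is diagonally similar to a principally dominant matrix.
\item $h_{i_1,i_2}+h_{i_2,i_3}+\dots+h_{i_r,i_1}<0$ for all distinct $i_1,\dots,i_r$, with $r\ge2$.
\end{enumerate}
When they hold, $A$ satisfies the difference criterion, and \eqref{eq:diag} holds for every eigenvector matrix $U_A$.
\end{thm}

\begin{proof}
(ii)$\Rightarrow$(i) is clear.

(i)$\Rightarrow$(iii). Let $U=(u_{i,k})$ be the matrix of canonical eigenvectors. Suppose that the unique permutation attaining $|U|$ uses the entries $u_{v_k,k}$, and scale the columns so that these entries are $0$. By uniqueness, the numbers $e_{i,v_k}=u_{i,k}$, for $i\ne v_k$, satisfy the hypothesis of Lemma~\ref{lem:scale}. So, after a diagonal similarity of $A$ and another scaling of the columns, we may assume that
$$u_{v_k,k}=0,\qquad u_{i,k}<0\quad\text{for } i\ne v_k.$$

Take a generic lift of this new $A$. By Lemma~\ref{lem:lift}, $\widetilde A\widetilde U=\widetilde U\widetilde D$, where $\widetilde D=\diag\{b_1,\dots,b_n\}$, the matrix of degrees of $\widetilde U$ is $U$, and $\tilde u_{v_k,k}=1$. Let $\mathcal O$ be the ring of elements of $K$ of degree at most $0$. Modulo the maximal ideal of $\mathcal O$, the matrix $\widetilde U$ is a permutation matrix. In particular, it is invertible over $\mathcal O$. Passing to $k$-th compound matrices gives
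$$\frac{\wedge^k\widetilde A}{b_1\cdots b_k}=(\wedge^k\widetilde U)\,\frac{\wedge^k\widetilde D}{b_1\cdots b_k}\,(\wedge^k\widetilde U)^{-1}.$$
Since $\bt_1>\dots>\bt_n$, the middle factor has entries in $\mathcal O$, and reduces to the diagonal matrix unit indexed by $\{1,\dots,k\}$. Hence the left side has entries in $\mathcal O$, and reduces to the diagonal matrix unit indexed by $\{v_1,\dots,v_k\}$. Thus one principal minor of order $k$ has degree $\al_k$, and every other minor of order $k$ has smaller degree. This is principal dominance.

(iii)$\Rightarrow$(iv). A diagonal similarity replaces $h_{i,j}$ by $h_{i,j}-d_i+d_j$, so it preserves the sums in (iv). For a principally dominant matrix, every $h_{i,j}$ is negative.

(iv)$\Rightarrow$(ii). By Lemma~\ref{lem:scale} we may assume that every $h_{i,j}$ is negative. Fix $k$, $v\in\Delta_k$, and $j\ne v$. Consider a matching of $G_{\bt_k}$ which misses just row $v$ and column $j$. Its $A$-edges match some set $I$ of rows with some set $J$ of columns, where $I\setminus J=\{j\}$ and $J\setminus I=\{v\}$. Writing $r=|I|$, its weight is at most
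$$h_{j,v}+\al_r+(n-1-r)\bt_k\ \le\ h_{j,v}+\wt(\sig_k)-\bt_k\ =\ h_{j,v}+g_v.$$
So $g_j<g_v$. By Lemma~\ref{lem:cycle}(ii), every eigenvector for $\bt_k$ has a strictly largest entry in position $v$.

This holds for each $v\in\Delta_k$, so $\Delta_k$ is a singleton $\{v_k\}$. Hence the difference criterion holds, $S_k=\{v_1,\dots,v_k\}$, and the $v_k$ are distinct. The columns of any eigenvector matrix thus have their strict maxima in distinct rows, so its determinant is attained just once. This proves (ii), and \eqref{eq:diag} follows from \cite[Corollary~7.14]{IR1}.
\end{proof}

Condition (iii) is invariant under transposition. So the conditions of the theorem hold for $A$ iff they hold for its transpose. Here are two classes for which the conjecture of \cite{IR1} is true.

\begin{cor}\label{cor:sym}
Let $A$ be separable. If $A$ is symmetric, or if $|A|$ is attained by the identity permutation, then every eigenvector matrix of $A$ is nonsingular.
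\end{cor}

\begin{proof}
By Theorem~\ref{thm:main}(iv), it suffices to show, after a diagonal similarity if necessary, that $\delta(I,J)<\al_k$ for all distinct $k$-element sets $I,J$. We may assume that $\delta(I,J)$ is finite.

Let $A$ be symmetric, and choose $\bt_{k+1}<\la<\bt_k$. Take a matching attaining $\delta(I,J)$ together with its transpose, counting multiplicities. For each $i$, row $i$ and column $i$ have the same degree, which is at most $2$. Adding $2(n-k)$ $\la$-edges gives a $2$-regular bipartite multigraph, and this splits into two perfect matchings. They are not both $\sig_k$, since a row in $I\setminus J$ carries exactly one $A$-edge. Hence
$$2\delta(I,J)+2(n-k)\la<2\big(\al_k+(n-k)\la\big).$$

In the second case, the identity is the only permutation attaining $|A|$. So Lemma~\ref{lem:scale} applies to $e_{i,j}=a_{i,j}-\frac12(a_{i,i}+a_{j,j})$. After scaling, we get
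$$\delta(I,J)<\tfrac12\Big(\sum_{i\in I}a_{i,i}+\sum_{j\in J}a_{j,j}\Big)\le\al_k,$$
as required.
\end{proof}

The eigenvectors of the quasi-inverse $A^\nabla$ are also considered in \cite{NR}. Passing to $A^\nabla$ does not restore independence, even when $A^\nabla$ is separable.

\begin{example}
Take
$$A=\begin{pmatrix}2&0&-&3&-\\3&-&0&2&-\\-&-&-&0&-\\-&-&-&-&0\\0&-&-&-&-\end{pmatrix},\qquad
A^\nabla=\begin{pmatrix}-&-&-&-&0\\0&-&3&-&2\\-&0&2&-&3\\-&-&0&-&-\\-&-&-&0&-\end{pmatrix}.$$
Each matrix has exactly one multicycle of each size, and $(\al_1,\dots,\al_5)=(2,3,3,2,0)$ for both. So both are separable, with eigenvalues $2,1,0,-1,-2$. For $A$ we have $S_2=\{1,2\}$ and $S_3=\{1,4,5\}$. For $A^\nabla$ we have $S_2=\{2,3\}$ and $S_3=\{3,4,5\}$. By Theorem~\ref{thm:main}, each of the two matrices has dependent canonical eigenvectors.
\end{example}

For generic matrices, Lemma~\ref{lem:rigid} shows that ``every'' may be replaced by ``some'' in Theorem~\ref{thm:main}(ii). This is not so in general.

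\begin{example}\label{ex:some}
Take
$$A=\begin{pmatrix}0&-1&-3&-6&-\\0&-&-&-&-\\-&0&-4&-&-\\-&-&-&-&0\\2^\nu&0&-&-&-\end{pmatrix},\qquad
U=\begin{pmatrix}0&0&0&0&0\\0&1&2&3&4\\0&2&4&6&9\\-&-&-&9&12\\-&-&-&6&8\end{pmatrix}.$$
Then $A$ is separable, with eigenvalues $0,-1,-2,-3,-4$, and $U$ is an eigenvector matrix with tangible determinant $23$. But $S_3=\{1,2,3\}$ is not contained in $S_4=\{1,2,4,5\}$, so the canonical eigenvectors are dependent.
\end{example}

\section{Independence of three and four eigenvectors}

We now ask what remains when the conditions of Theorem~\ref{thm:main} fail. The first result does not require separability.

\begin{thm}\label{thm:three}
Let $A\in M_n(F)$ have only finitely many eigenvalues. Then any three eigenvectors of $A$ with distinct eigenvalues are independent.
\end{thm}

\begin{proof}
Suppose that $x^1,x^2,x^3$ are dependent eigenvectors, with eigenvalues $\gm_1>\gm_2>\gm_3$. We show that $\gm_2-\eps$ is an eigenvalue for every sufficiently small $\eps>0$, which is a contradiction.

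Absorb the coefficients of the dependence into the vectors. (A vector may become identically $-\infty$; this does not affect the argument.) Put $z=\max(x^1,x^2,x^3)$. Every finite $z_j$ is attained by at least two of the vectors, and so by $x^1$ or $x^2$. Writing $m_i=m_i(z)=\max_tm_i(x^t)$, we obtain from \eqref{eq:sub} that
\begin{equation}\label{eq:three}
m_i\ge\gm_2+z_i\qquad\text{for all } i.
\end{equation}
Call an $A$-edge in row $i$ a \textbf{top edge} if its value for $z$ is finite and equal to $m_i$. Let $Q=\{j:x^3_j=z_j>-\infty\}$. Define $w_j=z_j+\eps$ for $j\in Q$, and $w_j=z_j$ otherwise. Take $\eps$ so small that, in every row with $m_i$ finite, the $A$-edges which are not top edges have value less than $m_i$ for $w$.

We check that $w$ is an eigenvector for $\gm_2-\eps$. By \eqref{eq:three}, the $\la$-edge in row $i$ has value at most $m_i$. So if $m_i=-\infty$, the row is not live. Assume that $m_i$ is finite.

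\emph{Case I: some top edge of row $i$ ends in $Q$.} Then $m_i(x^3)=m_i>\gm_3+x^3_i$, so two $A$-edges are tight for $x^3$. Both are top edges ending in $Q$. For $w$, both have the maximal value $m_i+\eps$.

\emph{Case II: no top edge of row $i$ ends in $Q$.} Then the maximal value for $w$ is $m_i$, and we are done if there are two top edges. Suppose that there is just one, ending in column $j$. Since $j\notin Q$, we have $x^2_j=z_j$. So this edge is the only tight $A$-edge for $x^2$, and hence $m_i=\gm_2+x^2_i$. By \eqref{eq:three}, $x^2_i=z_i$. On the other hand, \eqref{eq:sub} gives $x^1_i\le m_i-\gm_1<z_i$. Therefore $i\in Q$. The $\la$-edge then has value $(\gm_2-\eps)+(z_i+\eps)=m_i$ for $w$, and is a second tight edge.
\end{proof}

For four eigenvectors, only one step of the difference criterion is needed.

\begin{thm}\label{thm:four}
Let $A$ be separable, and let $x^1,\dots,x^4$ be eigenvectors with eigenvalues $\gm_1>\gm_2>\gm_3>\gm_4$. If $\gm_3=\bt_k$ and $S_{k-1}\subset S_k$, then $x^1,\dots,x^4$ are independent.
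\end{thm}

\begin{proof}
Subtracting $\gm_3$ from all entries of $A$, we may assume that $\gm_3=0$. Suppose that the vectors are dependent. All coefficients of the dependence are finite, by Theorem~\ref{thm:three}, and we absorb them into the vectors. Thus every finite entry of $z=\max_tx^t$ is attained at least twice. Put
$$y^1=x^1-\gm_1,\qquad y^2=x^2-\gm_2,\qquad w=\max(y^1,y^2,x^3,x^4),\qquad m_i=m_i(w).$$
By \eqref{eq:sub}, $m_i(y^t)\ge x^t_i$ for $t=1,2$, and $m_i(x^3)\ge x^3_i$. Each $z_i$ is attained by one of the first three vectors, so
\begin{equation}\label{eq:four}
m_i\ge z_i\ge w_i\qquad\text{for all } i.
\end{equation}
This time, a top edge of row $i$ is an $A$-edge whose value for $w$ is finite and equal to $m_i$. Let
$$P=\{j:w_j=\max(y^1_j,y^2_j)>-\infty\},\qquad Q=\{j:w_j=x^4_j>-\infty\}.$$

\emph{Step 1. No row has exactly one top edge ending in $Q$.} If row $i$ has such an edge, then $m_i(x^4)=m_i>\gm_4+x^4_i$, by \eqref{eq:four}. So two $A$-edges are tight for $x^4$, and both are top edges ending in $Q$.

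\emph{Step 2. No row with $m_i>w_i$ has exactly one top edge ending in $P$.} Suppose that row $i$ has just one such edge, ending in column $j$, and let $w_j=y^t_j$ with $t\in\{1,2\}$. This edge is the only tight $A$-edge for the eigenvector $y^t$. Hence $m_i=\gm_t+y^t_i=x^t_i$, and \eqref{eq:four} gives
$$z_i=m_i>w_i\ge\max(x^3_i,x^4_i).$$
It follows that $x^1_i=x^2_i=m_i$, and so $m_i(y^1)=m_i(y^2)=m_i$. Both of these maxima must be attained on our edge, so $y^1_j=y^2_j=w_j$. But then
$$x^1_j>x^2_j>w_j\ge\max(x^3_j,x^4_j),$$
contrary to dependence.

\emph{Step 3. The vector $w$ is an eigenvector for $\bt_k=0$.} If $m_i=w_i$ is finite, then a top edge and the $\la$-edge are tight. If $m_i>w_i$, take a top edge, ending in column $j$. When $j\in P\cup Q$, there is a second top edge by Steps 1 and 2. Otherwise $w_j=x^3_j$, so $m_i(x^3)=m_i>x^3_i$, and again there are two top edges.

\emph{Step 4. The critical cycle gives a contradiction.} By hypothesis, $\Delta_k$ is a singleton $\{v\}$. Apply Lemma~\ref{lem:cycle}(i) to $w$. The tight edges of row $v$ are its $\la$-edge and a single top edge, ending in some column $c$. Hence $m_v=z_v=w_v$, and this value is finite. Every other row $i$ of $C_k$ has exactly two top edges, and has $m_i>w_i$. These other rows link all the columns of $C_k$ into a path from $c$ to $v$. By Steps 1 and 2,
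$$c\in P\iff v\in P,\qquad\qquad c\in Q\iff v\in Q.$$
Step 1, applied to row $v$, gives $c\notin Q$. Hence $v\notin Q$, that is, $x^4_v<z_v$. By dependence, $x^t_v=z_v$ for some $t\in\{1,2\}$. Then $m_v(y^t)\ge x^t_v=m_v$, so $c\in P$, and therefore $v\in P$. For some $s\in\{1,2\}$ we now have $w_v=y^s_v<x^s_v\le z_v$. This contradicts $w_v=z_v$.
\end{proof}

\begin{cor}\label{cor:small}
For $n\le4$, the conditions of Theorem~\ref{thm:main} are equivalent to the difference criterion.
\end{cor}

\begin{proof}
Necessity is part of Theorem~\ref{thm:main}. Sufficiency follows from Theorem~\ref{thm:four} for $n=4$, and from Theorem~\ref{thm:three} for $n=3$. For $n=2$, condition (iv) holds since $a_{1,2}+a_{2,1}\le\al_2<2\al_1$, and for $n=1$ it is vacuous.
\end{proof}

\section{Eigenvector matrices of small rank}

We show that Theorems~\ref{thm:three} and~\ref{thm:four} are optimal. In this section, rows, columns, and eigenvalues are indexed by $0,\dots,n-1$.

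\begin{rem}\label{rem:method}
Both constructions are verified in the same way.
\begin{enumerate}
\item We give numbers $\la_0>\dots>\la_{n-1}$, and for each $\la_k$ a finite rigid eigenvector $x^k$ whose two tight perfect matchings have sizes $k$ and $k+1$. By Lemma~\ref{lem:rigid}(i), all coefficients of $f_A$ are then tangible, and $\al_{k+1}-\al_k=\la_k$. So $A$ is separable. By Lemma~\ref{lem:rigid}(ii), its eigenvectors are unique up to constants.
\item If $U$ is the matrix of degrees of a matrix of rank at most $r$ over $K$, then $U$ has rank at most $r$. Indeed, taking degrees in a linear relation among $r+1$ columns gives a tropical dependence. This is the familiar comparison with the Kapranov rank \cite{DSS}.
\end{enumerate}
\end{rem}

\subsection{Rank three}

The index sets of the following matrices are
$$\{0\},\ \{0,2\},\ \{0,1,3\},\ \{0,1,2,4\},\ \dots,\ \{0,1,\dots,n-1\}.$$
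Thus the exchange of one index for two, which occurs once in \cite[Example~5.7]{IR2}, is repeated all along the spectrum.

\begin{prop}\label{prop:three}
For every $n\ge3$ there is a separable $n\times n$ matrix whose eigenvectors are unique up to constants and have rank $3$.
\end{prop}

\begin{proof}
Put $m=n-1$, and let the finite entries of $A$ be
\begin{gather*}
a_{0,0}=1,\qquad a_{j,0}=0\quad(1\le j\le m),\qquad a_{m-1,m}=-2m+1,\\
a_{j,j+1}=-2j-2,\qquad a_{j,j+2}=-2j-1\qquad(0\le j\le m-2).
\end{gather*}
Let $\la_0=1$ and $x^0=(0,-1,\dots,-1)$. In every row, the tight edges are the $\la$-edge and the $A$-edge to column $0$. So $x^0$ is rigid, with matchings of sizes $0$ and $1$.

For $1\le k\le m$, let $\la_k=-2k$, and put
$$x^k_0=0,\qquad x^k_j=\max(2k,\,3k-j)\quad(1\le j\le m).$$
Write $s=k-j$. For $1\le j\le m-2$, the edges of row $j$ have the following values:
$$\begin{array}{c|cccc}
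&\la\text{-edge}&\text{column }0&\text{column }j+1&\text{column }j+2\\\hline
s\le0&0&0&2s-2&2s-1\\
s=1&1&0&0&1\\
s\ge2&s&0&3s-3&3s-3
\end{array}$$
In row $0$, the last two values are as in the table, and the first two are $-2k$ and $1$. In row $m-1$ we have $s\le1$; the first two values are as in the table, and the edge to column $m$ has value $2s-1$. Row $m$ has two edges, both of value $0$.

So every row $j$ has exactly two tight edges, and they end in the columns
$$\{j,0\}\ \text{ if } j\ge k,\qquad\{k-1,k+1\}\ \text{ if } j=k-1,\qquad\{j+1,j+2\}\ \text{ if } j\le k-2.$$
For $k=m$, the middle pair is to be read as $\{m-1,m\}$. The first and last kinds of rows already connect all the columns, so $x^k$ is rigid.

For $k=1$, the two tight matchings correspond to the cycles $(0)$ and $(0,2)$. For $1<k<m$, they correspond to $(0,1,\dots,k-2,k)$ and $(0,1,\dots,k-1,k+1)$. For $k=m$, they correspond to $(0,1,\dots,m-2,m)$ and $(0,1,\dots,m)$. The sizes are always $k$ and $k+1$, so Remark~\ref{rem:method}(i) applies.

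Finally, consider the row vectors
$$\xi=(T^{-1},T^2,T^4,\dots,T^{2m}),\qquad\eta=(0,T^3,T^6,\dots,T^{3m})$$
over $K$. Row $0$ of the eigenvector matrix is the degree of $(1,\dots,1)$, and row $j\ge1$ is the degree of $\xi+T^{-j}\eta$. So the rank is at most $3$. It equals $3$ by Theorem~\ref{thm:three}.
\end{proof}

\subsection{Rank four, with the difference criterion}

\begin{prop}\label{prop:four}
For every $n\ge4$ there is a separable $n\times n$ matrix satisfying the difference criterion, whose eigenvectors are unique up to constants and have rank~$4$.
\end{prop}

\begin{proof}
Put $m=n-2$ and $\tau_j=m(j+2)-j$, so that
\begin{equation}\label{eq:tau}
m(j+1)\le\tau_j<m(j+2)\qquad(1\le j\le m).
\end{equation}
Let the finite entries of $A$ be
\begin{gather*}
a_{j,0}=0\quad(0\le j\le m),\qquad a_{m+1,m}=0,\\
a_{j,j+1}=-m(j+1),\qquad a_{j,m+1}=-m(j+1)-\tau_{j+1}\qquad(0\le j\le m-1).
\end{gather*}
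For $0\le k\le m+1$, let $\la_k=-mk$, and put
$$x^k_0=0,\qquad x^k_{m+1}=2mk,\qquad
x^k_j=\begin{cases}mk&\text{if } k\le j,\\2mk-\tau_j&\text{if } k>j,\end{cases}\qquad(1\le j\le m).$$
Note that $x^k_m=mk$ for all $k$. So rows $m$ and $m+1$ each have two edges, both tight.

Now let $0\le j\le m-1$, and write $s=k-j$ and $W=2m(s-2)+j+1$. The edges of row $j$ have the following values, except that in row $0$ the $\la$-edge has value $-ms$:
$$\begin{array}{c|cccc}
&\la\text{-edge}&\text{column }0&\text{column }j+1&\text{column }m+1\\\hline
s\le0&0&0&m(s-1)&W\\
s=1&j-m&0&0&W\\
s\ge2&m(s-2)+j&0&W&W
\end{array}$$
Here $W<0$ for $s\le1$, and $W>m(s-2)+j\ge0$ for $s\ge2$. So row $j$ has exactly two tight edges, and they end in the columns
$$\{j,0\}\ \text{ if } j\ge k,\qquad\{0,k\}\ \text{ if } j=k-1,\qquad\{j+1,m+1\}\ \text{ if } j\le k-2.$$
Together with the pairs $\{m,0\}$ and $\{m+1,m\}$ from the last two rows, these connect all the columns. Hence $x^k$ is rigid.

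For $k\le m$, the two tight matchings correspond to the cycles $(0,\dots,k-1)$ and $(0,\dots,k)$, the first being empty when $k=0$. For $k=m+1$, they correspond to $(0,\dots,m)$ and $(0,\dots,m-1,m+1,m)$. So Remark~\ref{rem:method}(i) applies. The index sets are $S_k=\{0,\dots,k-1\}$, so the difference criterion holds.

Finally, \eqref{eq:tau} shows that for $1\le j\le m$ and all $k$,
$$x^k_j=\deg\big((k-j-1)\,T^{mk}+T^{-\tau_j}\,T^{2mk}\big).$$
Indeed, the first term dominates for $k\le j$, vanishes for $k=j+1$, and is dominated for $k\ge j+2$. Thus every row of the eigenvector matrix is the degree of a $K$-linear combination of the four row vectors
$$(1)_k,\qquad(T^{mk})_k,\qquad(kT^{mk})_k,\qquad(T^{2mk})_k.$$
So the rank is at most $4$. It equals $4$ by Theorem~\ref{thm:four}.
\end{proof}

Since this contradicts the theorem of \cite{NR}, we display the first case in full.

\begin{example}\label{ex:five}
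For $n=5$, the construction gives
$$A=\begin{pmatrix}0&-3&-&-&-11\\0&-&-6&-&-16\\0&-&-&-9&-21\\0&-&-&-&-\\-&-&-&0&-\end{pmatrix},\qquad
U_A=\begin{pmatrix}0&0&0&0&0\\0&3&4&10&16\\0&3&6&8&14\\0&3&6&9&12\\0&6&12&18&24\end{pmatrix}.$$
Every cycle of $A$ passes through the vertex $0$. The cycles
$$(0),\quad(0,1),\quad(0,1,2),\quad(0,1,2,3),\quad(0,1,2,4,3)$$
have weights $0,-3,-9,-18,-30$. The only other cycles are $(0,4,3)$ and $(0,1,4,3)$, of weights $-11$ and $-19$. So $A$ is nonsingular, all coefficients of $f_A$ are tangible, the eigenvalues are $0,-3,-6,-9,-12$, and the difference criterion holds.

The eigenvectors are unique up to constants, so the columns of $U_A$ are the eigenvectors obtained from the adjoint. They are dependent, since
$$U_A\,(0,0,-3,-7,-13)^{\rm t}=(0^\nu,3^\nu,3^\nu,3^\nu,11^\nu)^{\rm t}.$$
By Corollary~\ref{cor:small}, there is no smaller separable counterexample.
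\end{example}

We can now list all the ranks which occur.

\begin{thm}\label{thm:ranks}
For $n\ge3$, the ranks of the eigenvector matrices of separable $n\times n$ matrices are exactly $3,4,\dots,n$. For $n\ge4$, the ranks which occur under the difference criterion are exactly $4,5,\dots,n$. Each rank is attained by a matrix with entries in $\mathbb Z\cup\{-\infty\}$ whose eigenvectors are unique up to constants.
\end{thm}

\begin{proof}
The lower bounds are Theorems~\ref{thm:three} and~\ref{thm:four}.

Given a separable matrix $A$, choose an integer $\gm$ smaller than all its eigenvalues, and form the block diagonal matrix $A'$ with blocks $A$ and $(\gm)$. Then $A'$ is separable, and it satisfies the difference criterion if $A$ does. The blocks have no common eigenvalue, so an eigenvector of $A'$ is an eigenvector of one block, extended by $-\infty$. Hence uniqueness is preserved, and the rank increases by exactly $1$.

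To obtain rank $r$, apply this step $r-3$ times to the matrix of size $n-r+3$ from Proposition~\ref{prop:three}, or $r-4$ times to the matrix of size $n-r+4$ from Proposition~\ref{prop:four}.
\end{proof}

\end{document}
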